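\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Stability of Neumann problems in dimension $N\ge3$]
{A short proof of Giacomini's stability theorem\\
for Neumann problems in dimension $N\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Giacomini's theorem on the Mosco convergence of Sobolev spaces on
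cracked domains by an elementary packing argument. We also show that the
original statement needs a proviso when the limit crack meets the outer
boundary, and we find the necessary and sufficient one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subseteq\R^N$ be a bounded open set, let $f\in L^2(\Om)$, and let
$K_n$ be compact sets, thought of as cracks, with Hausdorff limit $K$. Denote
by $u_n$ the weak solution of
\begin{equation}\label{neumann}
\begin{cases}
-\Delta u_n+u_n=f&\text{in }\Om\setminus K_n,\\
\partial u_n/\partial\nu=0&\text{on }\partial(\Om\setminus K_n),
\end{cases}
\end{equation}
and by $u$ the solution on $\Om\setminus K$. The problems are called
\emph{stable} if $(u_n,\nabla u_n)\to(u,\nabla u)$ in $L^2$. Stability follows
from the Mosco convergence of $H^1(\Om\setminus K_n)$ to
$H^1(\Om\setminus K)$.

For $N=2$ and cracks with a bounded number of components, the question was
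settled by Chambolle and Doveri \cite{ChD} and Bucur and Varchon \cite{BV}.
Dal Maso, Ebobisse and Ponsiglione \cite{DEP} treated the exponents
$1<p\le2$.

For $N\ge3$, even a connected crack can be perforated like a sieve and leave a
transmission condition in the limit \cite{Mu}. Giacomini \cite{Gi} excluded
this by his \emph{$C$-condition}: in uniformly bi-Lipschitz charts, $K_n$ lies
in a hyperplane and is a union of copies of a fixed $(N-1)$-dimensional cone
$C$ (Definition \ref{ccond}). His main result \cite[Theorem 4.2]{Gi} states
that $W^{1,p}(\Om\setminus K_n)$ then converges to $W^{1,p}(\Om\setminus K)$
in the sense of Mosco for $1<p\le2$. Menegatti and Rondi \cite{MR} allowed
somewhat more regular hypersurfaces to meet each other, and Fornoni and Rondi
\cite{FR} found a class containing those of both \cite{Gi} and \cite{MR}. They
decompose Giacomini's sets into a bounded number of hypersurfaces with
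Lipschitz boundary, and then apply arguments derived from \cite{Gi}.

The purpose of this paper is to prove the theorem without decomposing the
cracks or studying their edges. In one chart, let $G$ be the limit of the
\emph{holes} of $K_n$, that is, of the parts of the hyperplane not occupied by
$K_n$. The only obstruction to convergence is the set $K\cap G$. The cones
force about $1/\eps$ translates of its $\eps$-neighbourhood to be disjoint, and
these translates lie in a slab of thickness $2\eps$. So the neighbourhood has
volume $O(\eps^2)$, and a linear cut-off removes $K\cap G$. This replaces
Gagliardo's decomposition and its refinement, the analysis of limits of
parallelepipeds, and the two decomposition lemmas of \cite{Gi}. It also avoids
Hausdorff measure and capacity.

We keep three ideas from \cite{Gi}: passing to a limit chart, discarding a set
of codimension two, and moving the jump of a function from $K$ to $K_n$ by
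reflection. The other tools are truncation, bi-Lipschitz changes of variable,
invariance of domain, and the selection theorems of Arzel\`a--Ascoli and
Blaschke.

The statement needs one correction. In \cite{Gi} (we refer to the arXiv
version) $\Om$ is an arbitrary bounded open set, but the reflection step treats
a function on $\Om\setminus K$ as a Sobolev function on a whole chart minus the
crack. This is legitimate for charts inside $\Om$; accordingly, \cite{MR}
quotes the result for cracks compactly contained in $\Om$. \emph{With no
assumption at $\partial\Om$ the statement is false}, even when $\Om$ is a cube
and the $K_n$ are translates of one Lipschitz graph (Example \ref{koch}). We
prove it whenever $K$ is \emph{compatible} with $\Om$ (Definition
\ref{compat}). This is automatic if $K\subseteq\Om$, and more generally if
$K\cap\partial\Om$ has zero $p$-capacity. It is also necessary (Proposition
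\ref{nec}). Thus we obtain Giacomini's assertion for exactly those $\Om$, $K$
and $p\in(1,2]$ for which it is true.

Section \ref{prel} fixes the notation and Section \ref{aux} contains two
lemmas. The theorem is proved in Section \ref{main}. Section \ref{non}, on
which the proof does not depend, shows that compatibility cannot be dropped or
weakened.

\section{Notation and preliminaries}\label{prel}

Throughout, $N\ge3$ and $1<p\le2$. We write $x=(x',x_N)$ and
$\pi=\{x_N=0\}$. For $E\subseteq\R^N$, we denote by $|E|$ its Lebesgue
measure, by $\chi_E$ its indicator function, and by $E^\eps$ its open
$\eps$-neighbourhood in $\R^N$. The constant $c$ may change from line to line.

\medskip\noindent
{\it Mosco convergence.}
Let $Y_n$ be closed subspaces of a reflexive Banach space. Let $Y'$ be the set
of weak limits of sequences $y_k\in Y_{n_k}$ with $n_k\to\infty$, and let
\[
Y''=\{y:\dist(y,Y_n)\to0\}.
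\]
Then $Y_n\to Y$ in the sense of Mosco if $Y'\subseteq Y\subseteq Y''$. The set
$Y''$ is a closed subspace, hence it is \emph{weakly} closed. To prove that a
given $y$ is in $Y''$, it is enough to find in each subsequence a further one
along which $\dist(y,Y_n)\to0$.

We apply this to $Y_n=W^{1,p}(\Om\setminus K_n)$ and
$Y=W^{1,p}(\Om\setminus K)$. These spaces are embedded in
$L^p(\Om;\R^{N+1})$ by $u\mapsto(u,\nabla u)$, with both entries extended by
zero. Supports are taken in $\R^N$.

\medskip\noindent
{\it Hausdorff convergence.}
For compact sets, $K_n\to K$ means that for each $\eps>0$ we have
$K_n\subseteq K^\eps$ and $K\subseteq (K_n)^\eps$ when $n$ is large. By
Blaschke's theorem, every sequence of compact subsets of a ball has a
convergent subsequence. The empty set is allowed.

\section{Two auxiliary results}\label{aux}

The first lemma contains all the geometry that we need. Sorting points by the
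direction of their cones is a classical device; see \cite[Theorem 4.8]{Ad} and
\cite[Chapter 15]{Ma}.

\begin{lemma}\label{pack}
Let $A\subseteq\pi$ be bounded and let $r,d>0$. Suppose that for each
$\xi\in A$ there is $v\in\pi$ with $|v|\le d$ and
\[
\dist(\xi+tv,A)\ge rt\qquad\text{for }0\le t\le1 .
\]
Then $|A^\eps|=O(\eps^2)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
As $v$ runs through a finite $r/2$-net of $\{v\in\pi:|v|\le d\}$, the sets
\[
A_v=\{\xi\in A:\dist(\xi+tv,A)\ge rt/2\text{ for }0\le t\le1\}
\]
cover $A$. For $0\le t<t'\le1$, the translates $A_v+tv$ and $A_v+t'v$ are at
distance at least $r(t'-t)/2$. Letting $t$ run through the multiples of
$4\eps/r$ in $[0,1]$, we get at least $r/(4\eps)$ disjoint translates of
$(A_v)^\eps$. They lie in the $\eps$-neighbourhood of a fixed bounded subset of
$\pi$, which has measure $O(\eps)$. Hence $|(A_v)^\eps|=O(\eps^2)$.
\end{proof}

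The second lemma is the standard cut-off with bounded energy; compare
\cite[Section 4.7.2]{EG}.

\begin{lemma}\label{cut}
Let $S$ be compact with $|S^\eps|=O(\eps^2)$. There are Lipschitz functions
$\theta_\eps:\R^N\to[0,1]$, each vanishing near $S$, such that
$\theta_\eps u\rightharpoonup u$ weakly in $W^{1,p}(E)$ for every open set $E$
and every bounded $u\in W^{1,p}(E)$.
\end{lemma}

\begin{proof}
Take $\theta_\eps=\min\{1,(\dist(\cdot,S)/\eps-1)^+\}$, or $\theta_\eps=1$ if
$S$ is empty. Then
$\int|\nabla\theta_\eps|^p\le\eps^{-p}|S^{2\eps}|=O(1)$ because $p\le2$. So
$\theta_\eps u$ is bounded in the reflexive space $W^{1,p}(E)$, and it tends to
$u$ in $L^p(E)$.
\end{proof}

\section{The main result}\label{main}

We first state the hypothesis of \cite{Gi}. A \emph{finite closed cone} in
$\R^{N-1}\cong\pi$ is the convex hull of a closed ball of positive radius and a
point outside it.

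\begin{definition}\label{ccond}
Let $C$ be such a cone. A sequence $(K_n)$ of compact subsets of $\R^N$
satisfies the \emph{$C$-condition} if, for some $\delta,L_1,L_2>0$, each point
$x$ of each $K_n$ has a chart $\Phi_x:B_\delta(x)\to\R^N$ with these
properties:
\begin{itemize}
\item[(a)] $L_1|y-z|\le|\Phi_x(y)-\Phi_x(z)|\le L_2|y-z|$ on $B_\delta(x)$;
\item[(b)] $\Phi_x$ sends $x$ to $0$ and $K_n\cap B_\delta(x)$ into $\pi$;
\item[(c)] if $y\in K_n\cap B_{\delta/2}(x)$, then $\Phi_x(y)$ belongs to a
congruent copy $C_y$ of $C$ contained in $\Phi_x(K_n\cap B_\delta(x))$.
\end{itemize}
\end{definition}

The next definition matters only when $K$ meets $\partial\Om$.

\begin{definition}\label{compat}
A compact set $K$ is \emph{compatible} with a bounded open set $\Om$ (for the
exponent $p$) if the products $ab$ of bounded functions $a\in W^{1,p}(\Om)$ and
$b\in W^{1,p}(\R^N\setminus K)$ span a dense subspace of
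$W^{1,p}(\Om\setminus K)$.
\end{definition}

\begin{remark}
Let $u\in W^{1,p}(\Om\setminus K)$ be bounded and vanish near
$K\cap\partial\Om$. If $\zeta\in C_c^\infty(\Om)$ equals $1$ near
$K\cap\supp u$, then $\zeta u\in W^{1,p}(\R^N\setminus K)$ and
$(1-\zeta)u\in W^{1,p}(\Om)$, so $u$ is a sum of two such products. Hence $K$
is compatible with $\Om$ whenever these functions $u$ are dense. By truncation
this is so if $K\cap\partial\Om=\emptyset$. It is also so if
$K\cap\partial\Om$ satisfies the hypothesis of Lemma \ref{cut}, or has zero
$p$-capacity. No regularity of $\partial\Om$ is required.
\end{remark}

\begin{theorem}\label{thmain}
Let $1<p\le2$, and let $(K_n)$ satisfy the $C$-condition and converge to $K$ in
the Hausdorff metric. Let $\Om$ be $\R^N$, or any bounded open set with which
$K$ is compatible. Then
$W^{1,p}(\Om\setminus K_n)\to W^{1,p}(\Om\setminus K)$ in the sense of Mosco.
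\end{theorem}

\begin{proof}
\emph{Step 1: the limit chart.}
Fix $x\in K$ and put $B=B_{\delta/3}(x)$. Choose $x_n\in K_n$ with $x_n\to x$,
let $\Phi_n$ be the chart of $K_n$ at $x_n$, and let $h_n$ be its last
component. For large $n$ define the set of holes
\[
G_n=\overline{\{z\in B\setminus K_n:h_n(z)=0\}}.
\]
From any subsequence we can extract a further one along which $G_n\to G$ in the
Hausdorff metric and $\Phi_n\to\Phi$ uniformly on $B_{\delta/2}(x)$. The map
$\Phi$ satisfies the inequalities in (a), and $\Phi(x)=0$. By (b), its last
component $h$ vanishes on $K\cap B_{\delta/2}(x)$.

The set $\Phi(B)$ is open by invariance of domain, and by (a) its boundary does
not meet $V=B_{L_1\delta/3}(0)$. Thus $V\subseteq\Phi(B)$, and
\[
B_\rho(x)\subseteq U:=\Phi^{-1}(V)\subseteq B,
\qquad\text{where }\rho=\frac{L_1\delta}{3L_2}.
\]

Since $\{h=0\}$ is a null set and $x$ is arbitrary, $|K|=0$; likewise
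$|K_n|=0$. This gives $Y'\subseteq Y$. Indeed, a test function on
$\Om\setminus K$ is a test function on $\Om\setminus K_n$ for large $n$, so the
identity defining the weak gradient passes to weak limits.

\smallskip
\emph{Step 2: the set $S=K\cap G$ satisfies $|S^\eps|=O(\eps^2)$.}
Let $d$ be the diameter of $C$, and $r$ the radius of a ball of $\pi$ contained
in $C$. Given $y\in S$, choose $y_n\in K_n$ with $y_n\to y$. For large $n$, (c)
provides a cone $C_{y_n}$. It contains $\Phi_n(y_n)$ and a ball of $\pi$ with
radius $r$ and centre $\Phi_n(y_n)+v_n$, where $v_n\in\pi$ and $|v_n|\le d$. By
convexity it contains the ball of $\pi$ with radius $rt$ and centre
$\Phi_n(y_n)+tv_n$, for $0\le t\le1$. On the other hand, if
$z\in B\setminus K_n$ and $h_n(z)=0$, then $\Phi_n(z)\in\pi\setminus C_{y_n}$,
because $\Phi_n$ is injective. Therefore
\[
|\Phi_n(y_n)+tv_n-\Phi_n(z)|\ge rt\qquad\text{for }z\in G_n,\ 0\le t\le1 .
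\]
If $v$ is a cluster point of $(v_n)$, we obtain $|\Phi(y)+tv-\Phi(z)|\ge rt$
for all $z\in G$ and $0\le t\le1$. So Lemma \ref{pack} applies to
$A=\Phi(S)\subseteq\pi$, and for small $\eps$ we have
$|S^\eps|\le L_1^{-N}|A^{L_2\eps}|=O(\eps^2)$.

\smallskip
\emph{Step 3: $Y\subseteq Y''$ when $\Om=\R^N$.}
Let $u\in Y$. Elements of $Y$ that vanish near $K$ belong to $W^{1,p}(\R^N)$,
hence to $Y''$. By truncation and a partition of unity, we may therefore assume
that $u$ is bounded and has compact support in $B_\rho(x)$ for some $x\in K$.
Now that $u$ and $x$ are fixed, we may pass to a subsequence as in Step 1. Since
$Y''$ is weakly closed, Step 2 and Lemma \ref{cut} allow us to assume also that
$u$ vanishes near $K\cap G$.

Then there is $\zeta\in C_c^\infty(U\setminus G)$ equal to $1$ near
$K\cap\supp u$. The function $(1-\zeta)u$ vanishes near $K$, so it remains to
approximate $\zeta u$. We have $w=u\circ\Phi^{-1}\in W^{1,p}(V\setminus\pi)$,
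and its reflections $w^\pm(\xi)=w(\xi',\pm|\xi_N|)$ belong to $W^{1,p}(V)$.
Thus $u^\pm=w^\pm\circ\Phi$ belongs to $W^{1,p}(U)$ and equals $u$ where
$\pm h>0$. Set
\[
u_n=\zeta u^+\chi_{\{h_n>0\}}+\zeta u^-\chi_{\{h_n<0\}} .
\]
For large $n$ the set $G_n$ misses $\supp\zeta$, so $h_n$ has no zero on
$\supp\zeta\setminus K_n$. Hence $u_n\in W^{1,p}(\R^N\setminus K_n)$, with
$\nabla u_n=\nabla(\zeta u^\pm)$ where $\pm h_n>0$. At each point where
$h\ne0$, the sign of $h_n$ is eventually that of $h$. By dominated convergence,
$(u_n,\nabla u_n)\to(\zeta u,\nabla(\zeta u))$ in $L^p$.

\smallskip
\emph{Step 4: $Y\subseteq Y''$ when $\Om$ is bounded.}
It is enough to approximate a product $ab$ as in Definition \ref{compat}. Step
3 gives $b_n\in W^{1,p}(\R^N\setminus K_n)$ converging to $b$. Take
$\tau\in C_c^1(\R)$ with $\tau(t)=t$ for $|t|\le\|b\|_\infty+1$. Then
$a\tau(b_n)\in Y_n$ has gradient $\tau(b_n)\nabla a+a\tau'(b_n)\nabla b_n$.
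Since $\tau(b_n)\to b$ and $\tau'(b_n)\to1$ boundedly and in measure,
$a\tau(b_n)$ and its gradient converge in $L^p$ to $ab$ and its gradient.
\end{proof}

Stability follows in the usual way.

\begin{corollary}
Under the hypotheses of Theorem \ref{thmain} with $p=2$, the problems
\eqref{neumann} are stable for every $f\in L^2(\Om)$.
\end{corollary}

\begin{proof}
Let $P_n$ and $P$ be the orthogonal projections of $L^2(\Om;\R^{N+1})$ onto
$Y_n$ and $Y$, and let $F=(f,0)$. Then $u_n=P_nF$ and $u=PF$. Since $u\in Y''$,
we have $P_nu\to u$. The sequence $w_n=P_n(F-u)$ is bounded and its weak
cluster points lie in $Y$, so $\|w_n\|^2=(w_n,F-u)\to0$. Hence
$u_n=P_nu+w_n\to u$.
\end{proof}

\section{Non-stability at the outer boundary}\label{non}

The examples in \cite[Section 5]{Gi} show that neither the restriction $p\le2$
nor property (b) can be removed. Here we do the same for compatibility. In the
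following example the crack touches a face of a cube along a snowflake curve.
The underlying fact is that this curve has positive capacity even when the
energy is weighted by the distance to it; compare Lehrb\"ack and Robinson
\cite{LR}.

\begin{example}\label{koch}
Let $N=3$ and $p=2$. Let $\Gamma\subseteq\R^2$ be a von Koch snowflake curve
through the origin, let $U_0,U_1$ be the components of its complement, and let
$g=\dist(\cdot,\Gamma)$. Fix points $q_i\in U_i$. It is classical that $\Gamma$
is Ahlfors regular of dimension $s=\log4/\log3>1$ and that $U_0,U_1$ are
uniform domains; see for instance \cite{LR}. We use these facts in the
following form.
\begin{itemize}
\item[(i)] There is a probability measure $\mu$ on $\Gamma$ that gives mass at
most $ct^s$ to every disc of radius $t$.
\item[(ii)] (John property.) There are $M,\kappa>0$ such that, for $i=0,1$,
every $z\in\Gamma$ is joined to $q_i$ by an $M$-Lipschitz path
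$\gamma:[0,1]\to\overline{U_i}$ with $\gamma(0)=z$ and
$g(\gamma(t))\ge\kappa t$.
\end{itemize}
For a large $R$, put $\Om=(-R,R)^2\times(0,2R)$ and
\[
K=\{(x',g(x')):x'\in[-R,R]^2\},\qquad K_n=K+\tfrac1ne_3 .
\]
These sets lie in $\overline\Om$, and $K_n\to K$. The charts
$\Phi_x(y)=(y'-x',\,y_3-g(y')-1/n)$ show that $(K_n)$ satisfies the
$C$-condition with $\delta=1$ and a small narrow cone $C$. Let
\[
D_i=\{x\in\Om:x'\in U_i,\ x_3<g(x')\},\qquad D=D_0\cup D_1 .
\]
The function $\chi_{D_1}$ is locally constant on $\Om\setminus K$, so it lies
in $H^1(\Om\setminus K)$. We claim that it does not lie in $Y''$.

For a path as in (ii), let $\beta_t$ be the ball of radius $\kappa t/4$ centred
at $(\gamma(t),g(\gamma(t))/2)$. Since $g$ is $1$-Lipschitz and $R$ is large,
$\beta_t\subseteq D_i\cap B_{ct}((z,0))$. Let $\varphi\in C^1(\R^3)$. Its mean
over $\beta_t$ is a Lipschitz function of $t$, which tends to $\varphi(z,0)$ as
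$t\to0$. Its derivative is bounded by $c$ times the mean of $|\nabla\varphi|$
over $\beta_t$. The last ball $\beta_1$ depends only on $i$; call the mean over
it $m_i(\varphi)$. Comparing both means with $\varphi(z,0)$ gives, for every
$z\in\Gamma$,
\[
|m_1(\varphi)-m_0(\varphi)|\le
c\int_0^1t^{-3/2}\,\|\nabla\varphi\|_{L^2(D\cap B_{ct}((z,0)))}\,dt .
\]
By Fubini's theorem and (i), the square of the norm on the right has
$\mu$-integral at most $ct^s\|\nabla\varphi\|_{L^2(D)}^2$. Integrating in $z$
and using $s>1$, we find
\begin{equation}\label{link}
|m_1(\varphi)-m_0(\varphi)|
\le c\,\|\nabla\varphi\|_{L^2(D)}\int_0^1t^{(s-3)/2}\,dt
\le c\,\|\nabla\varphi\|_{L^2(D)} .
\end{equation}

The part of $\Om$ below $K_n$ contains $D$ and is a bi-Lipschitz image of a
cube. So Lipschitz functions, and hence restrictions of functions in
$C^1(\R^3)$, are dense in its $H^1$ space. Therefore \eqref{link} holds on
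$H^1(\Om\setminus K_n)$ with $c$ independent of $n$, and consequently on $Y''$.
For $\chi_{D_1}$ it would read $1\le0$, which proves the claim.

Thus Mosco convergence fails. Stability fails too, because for $f=\chi_{D_1}$
the solution on $\Om\setminus K$ is $\chi_{D_1}$.
\end{example}

In fact, every incompatible pair gives a counterexample.

\begin{proposition}\label{nec}
Let $\Om$ be bounded and open, and let $K$ be the limit of a sequence $(K_n)$
satisfying the $C$-condition. Suppose that
$W^{1,p}(\Om\setminus K_j')\to W^{1,p}(\Om\setminus K)$ in the sense of Mosco
for every sequence $K_j'\to K$ satisfying the $C$-condition. Then $K$ is
compatible with $\Om$.
\end{proposition}

\begin{proof}
Let $X$ be the closed span of the products in Definition \ref{compat}. It is
weakly closed and contains $W^{1,p}(\Om)$. We use the notation of the proof of
Theorem \ref{thmain}. By the reductions made in Step 3, it suffices to show
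that $u\in X$ when $u\in W^{1,p}(\Om\setminus K)$ is bounded and has compact
support in $U\setminus G$.

In $U\setminus G$ the set $K$ coincides with $\{h=0\}$. Indeed, $\Phi$ is open,
so $h$ changes sign in each small ball around one of its zeros. For large $n$
such a ball contains a zero of $h_n$, which lies in $K_n\cup G_n$. So the zeros
of $h$ in $U$ lie in $K\cup G$.

We now push $K$ to one side. Take $\zeta\in C_c^\infty(U\setminus G)$ equal to
$1$ near $\supp u$, and $\psi\in C_c^\infty(V)$ equal to $1$ near
$\Phi(\supp\zeta)$. For large $j$ define
\[
T_j=\Phi^{-1}\circ(\mathrm{id}+j^{-1}\psi\,e_N)\circ\Phi\ \text{ on }U,
\qquad T_j=\mathrm{id}\ \text{ elsewhere}.
\]
These are homeomorphisms of $\R^N$, and all $T_j^{\pm1}$ have a common
Lipschitz constant $M\ge1$. The sets $K_j'=T_j(K)$ converge to $K$, and $h=1/j$
on $K_j'\cap\supp\zeta$ for large $j$.

We check that $(K_j')$ satisfies the $C$-condition with radius
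$\delta'=\delta/(2M)$. Fix $\lambda\in(0,1)$ so small that
$\eta=\lambda d/L_1$ satisfies $M\eta<\delta'/2$. For $z\in K$, let
$\Psi=\lim\Psi_n$ be a limit chart at $z$, as in Step 1. At $T_j(z)$ we use the
chart $\lambda^{-1}\Psi\circ T_j^{-1}$, which satisfies (a) and (b) with
uniform constants. For (c), let $y\in K\cap B_{\delta/4}(z)$ and choose
$y_n\in K_n$ with $y_n\to y$. Shrinking $C_{y_n}$ about $\Psi_n(y_n)$ by the
factor $\lambda$ gives a cone in $\Psi_n(K_n\cap\overline B_\eta(y_n))$. A
subsequence of these cones converges to a copy of $\lambda C$ that contains
$\Psi(y)$ and lies in $\Psi(K\cap\overline B_\eta(y))$. Since
$M\eta<\delta'/2$, this gives (c).

By hypothesis there are $u_j\in W^{1,p}(\Om\setminus K_j')$ converging to $u$.
Truncating as in Step 4, we may take them bounded. Put
\[
a_j=\zeta u_j\min\{1,(1-2jh)^+\},\qquad b=\zeta\chi_{\{h<0\}} .
\]
Then $a_j\in W^{1,p}(\Om)$, because it vanishes near $K_j'$. Also
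$b\in W^{1,p}(\R^N\setminus K)$, because $h\ne0$ on $\supp\zeta\setminus K$.
The products $a_jb=\zeta^2u_j\chi_{\{h<0\}}$ converge to $u\chi_{\{h<0\}}$ in
$W^{1,p}(\Om\setminus K)$, so $u\chi_{\{h<0\}}\in X$. Pushing $K$ to the other
side gives $u\chi_{\{h>0\}}\in X$. Hence $u\in X$.
\end{proof}

\end{document}
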